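# Semi-factorial blow-ups of quasi-excellent schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a seminormal open subscheme of a Noetherian quasi-excellent scheme $X$. We construct one blow-up of $X$, centred outside $U$, to which all line bundles on $U$ extend. It keeps this property after every regular base change. If the boundary is a Cartier divisor, seminormality near the boundary is also necessary. As an application, the factorial locus of a normal quasi-excellent scheme is open.

## 1. Introduction

A blow-up of $X$ is *$U$-admissible* if its centre misses the open subset $U$. Each line bundle on $U$ extends to some $U$-admissible blow-up. The problem is to find one blow-up that works for all of them. When $U$ is the generic fibre over a discrete valuation ring (DVR), such a model is called *semi-factorial*.

### Previous results

The best results known to me are the following.

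* **Pépin** [P, 2.6, 2.12, 2.16] solves the problem when $X$ is proper and flat over a DVR $R$ and $U=X_K$ is geometrically normal. His model stays semi-factorial over finitely many prescribed subextensions of $R^{sh}$, and over all strictly henselian regular extensions of DVRs. He also treats regular open sets containing $X_K$ [P, 2.20], and smooth proper generic fibres over Dedekind bases [P, 2.22].
* **Overkamp** [Ov, Thm. 4.3] constructs semi-factorial models of proper integral seminormal *curves* over excellent DVRs. Orecchia [Or] characterizes semi-factoriality for families of split nodal curves.
* For regular $U$, a resolution of $X$ preserving $U$ solves the problem whenever one is available. This argument does not apply to singular $U$.

### New results

**Theorem A.** *Let $X$ be a Noetherian quasi-excellent scheme and $U\subset X$ a reduced open subscheme. Assume:*

$(*)$ *$X\setminus U$ has an open neighbourhood whose intersection with $U$ is seminormal.*

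*Then there is a $U$-admissible blow-up $X'\to X$ such that*
$$\operatorname{Pic}(X'\times_XT)\longrightarrow \operatorname{Pic}(U\times_XT)$$
*is surjective for every regular morphism $T\to X$ with $T$ Noetherian.*

*Conversely, if $U$ is the complement of an effective Cartier divisor and such a blow-up exists, then $(*)$ holds.*

There is no base DVR, no properness assumption, and no restriction on dimension or characteristic. With Nagata's theorem, it follows that every seminormal separated scheme of finite type over a Noetherian quasi-excellent base has a compactification to which all line bundles extend.

An extension of DVRs has *ramification index one* if it preserves uniformizers and has separable residue extension.

**Corollary B.** *Let $R$ be any DVR, $X$ a flat $R$-scheme of finite type, and $U\supset X_K$ an open subscheme. Assume that $U_{\widehat R}$ is seminormal, or that $R$ is excellent and $U$ is seminormal. Then one $U$-admissible blow-up $X'$ makes $\operatorname{Pic}(X'_{R_1})\to\operatorname{Pic}(U_{R_1})$ surjective for all extensions $R\to R_1$ of ramification index one.*

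This contains the existence theorems of Pépin and Overkamp over DVRs quoted above. (For normal models, normalize using [P, 2.11].) Even for smooth projective $X_K$, it allows more base changes than Pépin's theorems.

The proof also gives the following.

**Theorem C.** *Let $X$ be normal, Noetherian and quasi-excellent. Every $x\in X$ has an open neighbourhood $V_x$ such that every Weil divisor that is Cartier at $x$ is Cartier on $V_x$. In particular, the factorial and $\mathbf Q$-factorial loci are open.*

Openness was proved by Bingener–Flenner [BF] for excellent schemes admitting a resolution, and by Boissière–Gabber–Serman [BGS] for varieties over algebraically closed fields. See also [K, Thm. 137] for geometrically normal varieties.

**Corollary D.** *Let $S$ be an integral Noetherian quasi-excellent scheme of any dimension, with function field $K$. Let $X$ be of finite type over $S$, with $X_K$ normal. There is a blow-up $X'\to X$, centred outside $X_K$, such that $\operatorname{Pic}(X')\to\operatorname{Pic}(X_K)$ is surjective.*

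### Method

As in [P], finitely generated obstructions are removed one generator at a time. The Néron models used there are not available in our setting.

In §3 we make all line bundles locally trivial on a modification that may change $U$. The key point is that the relevant descent cocycles lie in one finite module. In §4 we prove a uniform bound for denominators. In §5 this bound lets us pass to an admissible blow-up. In §6 we glue local extensions, uniformly in $T$. Resolution of singularities is not used.

## 2. Preliminaries

### Quoted results

**(F)** [RG, 5.2.2, 5.7.12]. Let $X$ be Noetherian. A coherent sheaf on a finite type $X$-scheme that is flat over an open set $U\subset X$ has flat strict transform after a $U$-admissible blow-up. A proper $X$-scheme that is isomorphic to $X$ over $U$ is dominated by a $U$-admissible blow-up.

**(G)** (Gabber; [ILO, VII 1.1, II 3.2.1]). Let $X$ be integral, Noetherian and quasi-excellent. There is a proper, surjective, generically finite $Y\to X$, with $Y$ integral, that factors Zariski locally on $Y$ through regular schemes of finite type over $X$.

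**(P)** [P, 2.1]. Let $X$ be Noetherian, $U$ a schematically dense open subset, and $T\to X$ smooth of finite type. Each line bundle on $U\times_XT$ extends to $X'\times_XT$ for some $U$-admissible blow-up $X'$.

**(N1)** [BLR, 8.2/3], [SGA6, XIII 5.1]. The Picard functor of a proper scheme over a field is a separated group scheme. Its geometric Néron–Severi group is finitely generated.

**(N2)** [SGA6, XIII 4.6, 4.7]. For a projective scheme over a Noetherian base, the numerically trivial line bundles on geometric fibres form a bounded family. In a flat projective family with geometrically integral fibres, numerical triviality is an open and closed condition.

We also use Popescu's theorem: a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones [St, 07GC].

A reduced ring is seminormal if it contains every element $b$ of its total fraction ring for which it contains $b^2$ and $b^3$. (All rings to which we apply this are Noetherian.) A finite bijective morphism from a reduced scheme to a seminormal one, with trivial residue extensions, is an isomorphism [St, 0EUK].

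### Constructible sheaves

From now on $X$ is Noetherian and quasi-excellent. It carries an effective Cartier divisor $D$ with local equation $t$. For an $X$-scheme $Y$, let $j:Y^\circ\to Y$ be the inverse image of $X\setminus D$. Write $Y_T=Y\times_XT$.

Call $Y$ *saturated* if it is reduced, $Y^\circ$ is dense, and $\mathcal O_Y$ is integrally closed in $j_*\mathcal O_{Y^\circ}$. If $Y$ is reduced and of finite type over $X$, with $Y^\circ$ dense, then its saturation is finite over it. A *strict local ring* is the strict henselization at a geometric point.

Let $\mathrm{Sm}_X$ be the category of smooth $X$-schemes of finite type, with all $X$-morphisms and the étale topology. An abelian sheaf on it is *constructible* if it is the pull-back of a constructible sheaf of $\mathbf Z$-modules on $X_{\text{ét}}$. The stalks are finitely generated, not necessarily finite.

We use the following facts about $X_{\text{ét}}$ from [SGA4, IX §2]. Constructible sheaves are finitely presented and are stable under subsheaves and quotients. Each embeds in a finite sum of constructible sheaves $\nu_*M$, with $\nu$ finite and $M$ constant.

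**Lemma 2.1.**

(a) *Subsheaves and quotients of constructible sheaves on $\mathrm{Sm}_X$ are constructible.*

(b) *If $h:Y\to X$ is of finite type, then $h_*$ preserves constructibility on small étale sites. If $h$ is proper, it also does so on the sites $\mathrm{Sm}$.*

*Proof.* (a) Let $G$ be a subsheaf of a constructible sheaf $F$. A section of $G(T)$ is locally the pull-back of some $c\in F(E)$, with $E$ étale over $X$ and $T\to E$ smooth and surjective. This map has sections étale locally, so $c\in G(E)$. Thus $G$ is pulled back from $X_{\text{ét}}$. Quotients follow by exactness of pull-back.

(b) By left exactness, it suffices to treat a constant sheaf $M$ on a reduced $Y$. Let $\mu:X_1\to X$ be the normalization of $X$ in $Y$, which is finite. Normalization commutes with étale base change and idempotents are integral, so $h_*M=\mu_*M$. The last assertion is proper base change in degree zero. ∎

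Suppose $X$ is reduced. Let $\mathcal W_X(T)$ be the group of Weil divisors on the normalization of $T$ supported over $D$. Then $\mathcal W_X=\nu_*\mathbf Z$, where the source of $\nu$ is the disjoint union of the normalized boundary prime divisors of the normalization of $X$. So $\mathcal W_X$ is constructible. Since $H^1_{\text{ét}}(-,\mathbf Z)$ vanishes on normal schemes,
$$H^1(T,\mathcal W_X|_T)=0\quad\text{for every regular morphism }T\to X. \tag{1}$$

Let $\mathcal D_X=j_*\mathbf G_m/\mathbf G_m$ be the sheaf of Cartier divisors supported over $D$. If $X$ is saturated, so is every smooth $X$-scheme. In that case $\mathcal D_X\subset\mathcal W_X$, so $\mathcal D_X$ is constructible.

### Tame families

Let $\mathcal P_X$ be the sheaf on $\mathrm{Sm}_X$ associated with $T\mapsto\operatorname{Pic}(T^\circ)$. Its stalk at a strict local ring $O$ of $T$ is $\operatorname{Pic}(O[1/t])$.

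A *family* is an abelian sheaf $G$ with a homomorphism $G\to\mathcal P_X$. Let $h:Y\to X$ be of finite type.

* $G$ *dies on* $Y$ if $G\to h_*\mathcal P_Y$ is zero.
* $G$ is *tame on* $Y$ if it dies on a proper $Y$-scheme that is isomorphic to $Y$ over $Y^\circ$.

"Tame" alone means tame on $X$. Both properties pass to $Y$-schemes of finite type. By (F), tameness is witnessed by an admissible blow-up. It is therefore Zariski local on $Y$: extend the ideals from a finite open cover and blow up their product.

**Lemma 2.2.** *Let $G_0\subset G$ have constructible quotient. There is an admissible blow-up $X'$ such that $G$ dies on every $X'$-scheme on which $G_0$ dies. In particular, if $G_0$ is tame on $Y$, so is $G$.*

*Proof.* The sheaf $G$ is generated by $G_0$ and finitely many local sections. We may take their images in $\mathcal P_X$ to be represented by line bundles. Apply (P) to each of these. ∎

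**Lemma 2.3.** *Let $X$ be normal, and let $\mathcal P'_X$ be the sheaf attached to a larger divisor $D'\geq D$. Then $\ker(\mathcal P_X\to\mathcal P'_X)$ is tame.*

*Proof.* The kernel is a quotient of the sheaf of Cartier divisors on $T^\circ$ supported over $D'$. Taking closures embeds that sheaf in the sheaf $\mathcal W$ attached to $D'$. So the kernel is constructible, and Lemma 2.2 applies. ∎

## 3. Local triviality on a modification

In this section a *modification* is a projective birational morphism of integral schemes.

**Proposition 3.1.** *If $X=\operatorname{Spec}A$ is integral and $D=V(t)$, then $\mathcal P_X$ dies on a modification of $X$.*

*Proof.* The sheaf $\mathcal P_X$ dies on regular schemes, hence on the scheme given by (G). Flatten that scheme over $X$ and normalize. We obtain a normal modification $X_1$ and a finite normal cover of $X_1$ on which $\mathcal P_X$ dies. Blow-ups extend from open subsets, so we may work on an affine open of $X_1$. After a change of notation, it suffices to prove the following.

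> Let $A$ be normal with fraction field $K$. Let $B$ be its integral closure in an extension $F/K$ of degree $d$, and let $h:Y=\operatorname{Spec}B\to X$. Then $\Gamma=\ker(\mathcal P_X\to h_*\mathcal P_Y)$ dies on a modification.

By Lemma 2.3, applied on the normalization of the final modification, we may at any stage replace $t$ by a nonzero multiple. So assume that $B[1/t]$ is free over $A[1/t]$.

**Step 1: cocycles.** Let $G$ be the sheaf of pairs $(L,s)$, where $L$ is a line bundle on $T^\circ$ and $s$ trivializes $L$ on $Y_T^\circ$. Since $h$ is finite, $G\to\Gamma$ is surjective.

Locally on $T^\circ$, write $s=fe$, where $e$ generates $L$ and $f$ is a unit on the cover. The unit
$$u=f^d/\operatorname{Nm}(f)$$
does not depend on $e$. Its divisor defines a homomorphism $G\to h_*\mathcal W_Y$. By Lemma 2.2 it suffices to treat the kernel $G_0$.

Let $(L,s)\in G_0(T)$, with $T=\operatorname{Spec}R$. Then $u\in(B\otimes_AR)^\times$. The element
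$$\gamma=f\otimes f^{-1}\in(B\otimes_AB\otimes_AR)[1/t]$$
also does not depend on $e$.

**Step 2: all cocycles lie in one finite module.** Put
$$C=t^{-1}(B\otimes_AB)^{**}\subset F\otimes_KF.$$
We claim that $\gamma\in C\otimes_AR$.

This module is reflexive and $R$ is normal. So it suffices to check the claim at height one primes $\mathfrak q$ containing $t$. Let $\pi$ be a uniformizer of $R_{\mathfrak q}$. Over its fraction field, rescale $e$ so that $\operatorname{Nm}(f)$ has valuation in $[0,d)$. Since $f^d=u\operatorname{Nm}(f)$, both $f$ and $\pi f^{-1}$ lie in the normal ring $B\otimes_AR_{\mathfrak q}$. As $\pi$ divides $t$, the claim follows.

**Step 3: a linear condition at each valuation.** Let $\bar K\supset F$ be an algebraic closure. Let $W\supset A$ be a valuation ring of $\bar K$, and put $V=W\cap K$. Let $M_W\subset\bar K\otimes_K\bar K$ be the $V$-module generated by the tensors $x\otimes y$ with $xy\in W$. We claim that
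$$\gamma\in(C\cap M_W)\otimes_AR. \tag{2}$$
By flatness, it suffices to show that $\gamma$ vanishes in $N\otimes_AR$, where $N=(\bar K\otimes_K\bar K)/M_W$.

We may assume that $R$ is étale over a polynomial ring $A[\mathbf z]$. Primitive polynomials in $V[\mathbf z]$ act injectively on $N[\mathbf z]$ by McCoy's lemma. By flatness they also act injectively on $N\otimes_AR$, so we may invert them.

This turns $V\otimes_AR$ into an étale algebra over the Gauss valuation ring $V(\mathbf z)$. It suffices to check the vanishing at each local ring $O$ of this algebra. By [St, 0ASJ], $O$ is a valuation ring with
$$(\operatorname{Frac}O)^\times=K^\times O^\times .$$

Choose $e$ over $\operatorname{Frac}O=K\otimes_VO$. Then $\operatorname{Nm}(f)\in aO^\times$ for some $a\in K^\times$. Choose $\alpha\in\bar K$ with $\alpha^d=a$. Then $(f/\alpha)^d$ is a unit of $W\otimes_VO$.

The ring $W\otimes_VO$ is integrally closed in $\bar K\otimes_VO$, because integral closure commutes with smooth base change [St, 03GG]. So $f_0=f/\alpha$ is a unit in it. Hence
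$$\gamma=(\alpha\otimes\alpha^{-1})(f_0\otimes f_0^{-1})\in M_W\otimes_VO,$$
which proves (2).

**Step 4: a uniform form of Hilbert 90.** Choose finitely many generators of the $A$-module $C\cap M_W$. Write each as a sum of tensors $x_k\otimes y_k$ with $x_ky_k\in W$ and $y_k\ne0$. Add a $K$-basis of $F$ to the finite list of the $y_k$.

Write $|\cdot|$ for the valuation of $W$. From the list, choose a $K$-basis $e_1,\dots,e_m$ of its span that maximizes
$$|\det(e_1,\dots,e_m)|\big/\textstyle\prod_i|e_i|,$$
where determinants are taken in a fixed basis. This is Auerbach's classical choice of basis. If $y_k=\sum_i c_{ki}e_i$, then Cramer's rule and maximality give $|c_{ki}e_i|\le|y_k|$.

Extend the dual basis to $K$-linear forms $\lambda_i:\bar K\to K$, and define
$$\varphi_i(x\otimes y)=x\,e_i\,\lambda_i(y).$$
Then $\varphi_i(C\cap M_W)\subset W$, and $\sum_i\varphi_i$ is the multiplication map on $F\otimes_KF$. Let $A_W\subset W$ be the finitely generated $A$-algebra generated by the modules $\varphi_i(C\cap M_W)$. By (2), for **every** $(T,L,s)$,
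$$\varphi_i(\gamma)\in A_W\otimes_AR,\qquad \sum_i\varphi_i(\gamma)=1. \tag{3}$$

Consider an open subset of $X^\circ$ on which $\lambda_i(B)$ consists of regular functions. Over it, $\sigma_i=\lambda_i(f^{-1})e^{-1}$ does not depend on $e$. It is therefore a section of $L^{-1}$, and
$$\varphi_i(\gamma)=e_i\langle s,\sigma_i\rangle. \tag{4}$$

**Step 5: compactness.** By Zariski's quasi-compactness theorem, there are $W_1,\dots,W_r$ such that every valuation ring of $\bar K$ containing $A$ contains some $A_{W_l}$. Let $F'/F$ be a finite extension containing these algebras and the corresponding elements $e_i$.

Take an integral projective $X$-scheme with function field $F'$ on which every generator of every $A_{W_l}$ defines a morphism to $\mathbf P^1$. Each of its local rings contains some $A_{W_l}$, as one sees by choosing a dominating valuation ring. After flattening, we have a modification $X'\to X$ and a finite flat surjection $Y'\to X'$, where $Y'$ has the same property.

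Choose a nonzero multiple $g$ of $t$ such that all $\lambda_i(B)$ lie in $A[1/g]$ and all $e_i$ and all elements of $B$ are regular on $Y'[1/g]$.

Let $O$ be a strict local ring of $X'_T$, and let $O'$ be a local factor of its finite flat cover induced by $Y'$. By (3), some $\varphi_i(\gamma)$ is a unit in $O'$. By (4), $\sigma_i$ generates $L^{-1}$ over $O'[1/g]$, hence over $O[1/g]$. So $G_0$ dies on $X'$ once $t$ is replaced by $g$. ∎

We next replace the modification by a scheme whose only global functions come from $X$.

**Proposition 3.2.** *Let $X=\operatorname{Spec}A$ be saturated, with $D=V(t)$ and $X^\circ$ seminormal. There is a projective $f:Y\to X$, with $Y$ saturated, such that $f_*\mathcal O_Y=\mathcal O_X$ and $\mathcal P_X$ dies on $Y$.*

*Proof.* Apply Proposition 3.1 to integral closed subschemes of $X$, and take a disjoint union. By Noetherian induction we get a closed $Y_0\subset\mathbf P^r_X$ on which $\mathcal P_X$ dies, and whose fibre over each point of $X^\circ$ has a rational point.

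Let $J\subset\mathbf P^{2r+1}_X$ be the join of $Y_0$ with itself. In coordinates $(x:y)$, it is defined by imposing the positive degree homogeneous equations of $Y_0$ on both $x$ and $y$. The open sets $x\neq0$ and $y\neq0$ cover $J$ and map to $Y_0$. So $\mathcal P_X$ dies on $J$.

A geometric fibre of $J$ is the union of all lines joining a point of one copy of the fibre of $Y_0$ to a point of the other. Thus the fibres over $X^\circ$ are connected and have rational points.

Let $Y$ be the saturation of the reduced closure of $J^\circ$. Its Stein factorization is reduced and finite over $X$. Over $X^\circ$ it is bijective with trivial residue extensions, hence an isomorphism by seminormality. Since $X$ is saturated, it equals $X$. ∎

## 4. A uniform bound for denominators

In this section $Y$ is a closed subscheme of $\mathbf P^r_A$ and $X=\operatorname{Spec}A$. "Numerically trivial" means numerically trivial on all geometric fibres.

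**Lemma 4.1.** *There is a finite sum $\mathcal C$ of sheaves $\nu_*\mathbf Z$, with $\nu$ finite, and there are functorial homomorphisms $\operatorname{Pic}(Y_T)\to\mathcal C(T)$, for $T\in \mathrm{Sm}_X$, whose kernels consist of numerically trivial bundles.*

*Proof.* Let $Z\subset X$ be integral and closed. By Noetherian induction, it suffices to find such a map whose vanishing forces numerical triviality over a fixed dense open subset of $Z$.

Choose a finite extension $k$ of the function field of $Z$ such that the reduced components of $Y_k$ are geometrically integral. By (N1), we can also arrange that finitely many curves in $Y_k$ detect numerical triviality over all extension fields. Let $\nu:Z'\to X$ be the normalization of $Z$ in $k$. The degree on each curve takes values in
$$H^0(T_k,\mathbf Z)=H^0(T_{Z'},\mathbf Z)=(\nu_*\mathbf Z)(T).$$

Over a dense open subset of $Z$, the closures of the components of $Y_k$ cover $Y_{Z'}$ and are flat with geometrically integral fibres. Since $T_k$ is dense in $T_{Z'}$, (N2) gives the result. ∎

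**Lemma 4.2.** *There is an integer $d$ such that $\mathcal L(d)$ is globally generated for every flat Noetherian $A$-algebra $O$ and every numerically trivial $\mathcal L$ on $Y_O$.*

*Proof.* By Castelnuovo–Mumford regularity, it suffices to prove the following for each coherent $\mathcal F$ on $Y$. The groups $H^q(Y_O,\mathcal F_O\otimes\mathcal L(d))$ vanish for $q>0$ and $d\geq d_0(\mathcal F)$, with $d_0$ independent of $O$ and $\mathcal L$.

Use Noetherian induction on the annihilator of $\mathcal F$ in $A$. By dévissage we may assume that $A$ is a domain and $\mathcal F$ is $A$-torsion-free. Choose $g\neq0$ such that $\mathcal F[1/g]$ is $A$-flat.

Boundedness (N2) gives uniform vanishing on geometric fibres. So for $d$ uniformly large, the groups vanish after inverting $g$. By induction applied to $\mathcal F/g\mathcal F$, multiplication by $g$ on them is surjective. They are finite $O$-modules, so they are zero. ∎

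Let $B$ be a flat $A$-algebra, possibly not Noetherian, and let $\mathcal L$ be a line bundle on $Y_B$. Define
$$\tau(\mathcal L)=\operatorname{im}\bigl(H^0(\mathcal L)\otimes H^0(\mathcal L^{-1})\to H^0(Y_B,\mathcal O)\bigr).$$
This is an ideal of the finite $B$-algebra $H^0(Y,\mathcal O)\otimes_AB$. Its formation commutes with flat extension of $B$. The following are equivalent:

* $\mathcal L$ is trivial Zariski locally on $\operatorname{Spec}B$;
* $\mathcal L$ and $\mathcal L^{-1}$ are globally generated;
* $1\in\tau(\mathcal L)$.

Indeed, the second condition implies the third because $Y_B\to\operatorname{Spec}H^0(Y_B,\mathcal O)$ is surjective. A relation $\sum a_ib_i=1$ exhibits $\mathcal L$ as the image of the idempotent matrix $(b_ia_j)$. Then $\mathcal L$ comes from an invertible module over a finite $B$-algebra, which gives the first condition.

We call such an $\mathcal L$ *relatively trivial*. By the third condition, this property descends along faithfully flat extensions of $B$.

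**Lemma 4.3.** *Let $B\to B_n$ be a collection of maps of flat $A$-algebras. Suppose that, for every prime $\mathfrak p$ of $A$, the rings $B_n\otimes\kappa(\mathfrak p)$ are reduced and*
$$B\otimes\kappa(\mathfrak p)\to\prod_n\bigl(B_n\otimes\kappa(\mathfrak p)\bigr)$$
*is injective. If a line bundle $\mathcal L$ on $Y_B$ is relatively trivial over every $B_n$, then it is relatively trivial.*

*Proof.* By reducedness, the hypotheses survive inverting an element of $B$.

**Case 1: $A$ is a field.** By (N1), the class of $\mathcal L$ in the Picard scheme vanishes on a closed subscheme of $\operatorname{Spec}B$. By injectivity, this subscheme is everything. So $\mathcal L$ is trivial fppf locally on $B$.

**Case 2: $(A,\mathfrak m,k)$ is Artinian local.** We induct on the length. Choose $0\neq\varepsilon\in\mathfrak m$ with $\mathfrak m\varepsilon=0$, and put $Y_0=Y_{A/\varepsilon}$. After localizing $B$, we may assume that $\mathcal L$ is trivial on $Y_{0,B}$.

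Put $E=H^0(Y_0,\mathcal O)$ and $H=H^1(Y,\varepsilon\mathcal O_Y)$. The latter is a finite-dimensional $k$-vector space. For every flat $A$-algebra $R$ there is a natural exact sequence
$$(E\otimes_AR)^\times\xrightarrow{\ \delta\ }H\otimes_kR_k\to\operatorname{Pic}(Y_R)\to\operatorname{Pic}(Y_{0,R}).$$

Let $\mathbf G$ be the smooth $k$-group of units of the algebra $E\otimes_Ak$. We claim that $\delta$ is induced by a homomorphism $\bar\delta$ from $\mathbf G$ to the vector group $H$.

Choose $e_i\in E$ lifting a basis of $E\otimes k$. Let $\Delta\in A[\mathbf z]$ lift the norm of $\sum z_i\bar e_i$, and put $R_0=A[\mathbf z,1/\Delta]$. Then $\operatorname{Spec}(R_0)_k=\mathbf G$, and every unit of any $E\otimes R$ is a specialization of the unit $\sum z_ie_i$. So $\delta(\sum z_ie_i)$ defines a morphism $\bar\delta$ inducing $\delta$. Taking $R=R_0\otimes_AR_0$ shows that it is a homomorphism.

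The image $\mathbf I$ of $\bar\delta$ is a smooth closed subgroup of $H$. The map $\mathbf G\to\mathbf I$ is faithfully flat. It is syntomic, since both groups are smooth.

Represent $\mathcal L$ by $h\in H\otimes B_k$. Its image over each $(B_n)_k$ lies in $\mathbf I$. By injectivity, $h\in\mathbf I(B_k)$. So $h$ lifts to $\mathbf G$ over a syntomic cover of $B_k$.

After a Zariski refinement, that cover lifts to a syntomic $B$-algebra $B'$ [St, 00T0]. Since $\mathfrak m$ is nilpotent, $B'$ is faithfully flat over $B$, and units of $E\otimes B'_k$ lift to $E\otimes B'$. Thus $h$ is in the image of $\delta$ over $B'$, and $\mathcal L$ is trivial over $B'$.

**Case 3: general $A$.** By Noetherian induction, assume the result for all proper quotients of $A$. Apply Case 2 at a minimal prime $\mathfrak p$. It gives $g\in A\setminus\mathfrak p$ with $g\in\tau(\mathcal L)$. So $\mathcal L$ is globally generated where $g\neq0$. By induction, $\mathcal L/g^m\mathcal L$ is globally generated for every $m$.

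Choose $c\geq1$ such that $\mathcal F=g^c\mathcal O_Y$ has no $g$-torsion. By flatness, the $g$-power torsion of $H^1(\mathcal F_B)=H^1(\mathcal F)\otimes B$ is killed by some $g^e$. Since $g\in\tau(\mathcal L)$, multiplication by $g$ on $\mathcal F_B\otimes\mathcal L$ factors through a sum of copies of $\mathcal F_B$. Hence $g^{e+1}$ kills the $g$-power torsion of $H^1(\mathcal F_B\otimes\mathcal L)$.

Take $m=c+e+1$, and consider
$$0\to\mathcal F_B\otimes\mathcal L\xrightarrow{g^{m-c}}\mathcal L\to\mathcal L/g^m\mathcal L\to0 .$$
The obstruction $o$ to lifting a section of $\mathcal L/g^m\mathcal L$ satisfies $g^mo=0$. Therefore $g^{m-c}o=0$. But $g^{m-c}o$ is the obstruction to lifting the reduction of that section modulo $g^c$.

So $\mathcal L$ is also globally generated along $g=0$. The same argument applies to $\mathcal L^{-1}$. ∎

We now use the familiar device of obtaining a uniform bound from a product of counterexamples.

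**Proposition 4.4.** *Let $\Sigma\subset A$ be a multiplicative set. There is $g\in\Sigma$ with the following property. Let $O$ be a strict local ring of a smooth $A$-scheme. Let $\mathcal L$ be a numerically trivial line bundle on $Y_O$ that is relatively trivial over $\Sigma^{-1}O$. Then $g\in\tau(\mathcal L)$.*

*Proof.* Suppose that each $g\in\Sigma$ has a counterexample $(O_g,\mathcal L_g)$. The ring $B=\prod_gO_g$ is flat over the Noetherian ring $A$. We first construct a line bundle on $Y_B$ inducing every $\mathcal L_g$.

Take $d$ from Lemma 4.2. Since $O_g$ is local with infinite residue field, $\mathcal L_g(d)$ is generated by $r+1$ sections $a_i$. Likewise $\mathcal L_g^{-1}(d)$ is generated by $r+1$ sections $b_j$. As $H^0(Y,\mathcal O(2d))$ is finitely presented,
$$H^0(Y_B,\mathcal O(2d))=\prod_gH^0(Y_{O_g},\mathcal O(2d)).$$
So the matrices $(b_ja_i)$ assemble into a map $\mathcal O(-d)^{r+1}\to\mathcal O(d)^{r+1}$ on $Y_B$. Its $2\times2$ minors vanish.

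The common zero locus of its entries has closed constructible image in $\operatorname{Spec}B$. This image is $V(I)$ for a finitely generated ideal $I$. We have $IO_g=O_g$ for all $g$, hence $I=B$. So the map has rank one everywhere, and its image is the desired line bundle $\mathcal L$.

For each prime $\mathfrak p$ of $A$, we have $B/\mathfrak pB=\prod O_g/\mathfrak pO_g$. Each factor is reduced and torsion-free over $A/\mathfrak p$. Hence Lemma 4.3 applies over $\Sigma^{-1}A$ to the maps $\Sigma^{-1}B\to\Sigma^{-1}O_g$.

It follows that some $g\in\Sigma$ lies in $\tau(\mathcal L)$. Then $g\in\tau(\mathcal L_g)$, a contradiction. ∎

## 5. Local triviality on an admissible blow-up

**Theorem 5.1.** *If $X^\circ$ is seminormal, then $\mathcal P_X$ is tame.*

*Proof.* We may assume that $X=\operatorname{Spec}A$ is saturated and $D=V(t)$. Take $f:Y\to X$ from Proposition 3.2.

**Step 1: reduction to a bounded family.** Let $L$ be a line bundle on $T^\circ$. Then $f^*L$ is trivial étale locally on $Y_T$. By (1), the obstruction to extending it to $Y_T$ lies in
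$$H^1(Y_T,\mathcal D_Y)=\operatorname{coker}\bigl(\mathcal W_Y(Y_T)\to(\mathcal W_Y/\mathcal D_Y)(Y_T)\bigr).$$
The associated sheaf on $\mathrm{Sm}_X$ is constructible by Lemma 2.1.

By Lemmas 2.2 and 4.1, it therefore suffices to treat the following family $G$. It is the sheaf associated with the groups of numerically trivial $\mathcal L\in\operatorname{Pic}(Y_T)$ whose restriction to $Y_T^\circ$ has the form $f^*L$. The map to $\mathcal P_X$ sends $\mathcal L$ to $L=(f_*\mathcal L)|_{T^\circ}$.

Proposition 4.4 gives an integer $N$, independent of $T$ and $\mathcal L$, with the following property. Over every strict local ring of $T$ there are sections $a_i$ of $\mathcal L$ and $b_i$ of $\mathcal L^{-1}$ with
$$\sum_ia_ib_i=t^N. \tag{5}$$
We also view them as sections of $L$ and $L^{-1}$. All products $a_ib_j$ lie in the strict local ring, because $f_*\mathcal O_Y=\mathcal O_X$.

**Step 2: the induction.** We show by Noetherian induction that $G$ is tame on every reduced closed $X_0\subset X$ in which $X_0^\circ$ is dense. Assume $X_0\neq\emptyset$.

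Apply Proposition 3.1 to one component of $X_0$. We get a nonempty open $U_0\subset X_0^\circ$ and a proper $Y_0\to X_0$, an isomorphism over $U_0$, such that $G$ dies on $Y_0$.

Let $Z$ be the reduced closure of $X_0^\circ\setminus U_0$. By induction, $G$ dies on the blow-up $Z_1$ of $Z$ in an ideal containing a power of $t$. Blow up the preimage of that ideal in $X_0$, and call the result $X_1$.

Then $Z_1$ is a reduced closed subscheme of $X_1$, and $t$ is a nonzerodivisor on both. Let $\mathcal I$ be the ideal of $Z_1$. It suffices to show that $G$ is tame on $X_1$.

**Step 3: bounded trivializations on $Z_1$.** Let $Z_2$ be the normalization of the reduced closure of $(Y\times_XZ_1)^\circ$. The map $q:Z_2\to Z_1$ is proper and surjective. Choose $c$ such that $t^c$ kills the $t$-power torsion of $q_*\mathcal O_{Z_2}/\mathcal O_{Z_1}$.

Locally on $(Z_1)_T$, choose a trivialization $e$ of $L$. Its pull-back is a rational section of $\mathcal L$ on $(Z_2)_T$. Taking its divisor defines a homomorphism from $G$ to the direct image on $X$ of
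$$\operatorname{coker}(j_*\mathbf G_m\to q_*\mathcal W_{Z_2}).$$
This direct image is constructible. By Lemma 2.2, it suffices to treat the kernel $G_0$.

Let $\mathcal L$ represent a section of $G_0$, and let $O$ be a strict local ring of $(X_1)_T$. Put $n=2N+2c$. We claim that there are sections $a$ of $L$ and $b$ of $L^{-1}$ over $O[1/t]$ with
$$ab\in1+t^{-n}\mathcal IO. \tag{6}$$

If $\mathcal IO=O$, take $a=b=0$. Otherwise put $\bar O=O/\mathcal IO$. By the definition of $G_0$, we can choose $e$ over $\bar O[1/t]$ so that it generates $\mathcal L$ on $Z_2\times_{Z_1}\operatorname{Spec}\bar O$.

Over $\bar O[1/t]$, write $a_i=\alpha_ie$ and $b_i=\beta_ie^{-1}$. The functions $\alpha_i,\beta_i$ become regular on $Z_2$, so they lie in $t^{-c}\bar O$. Lift them to elements $\tilde\alpha_i,\tilde\beta_i$ of $t^{-c}O$, and put
$$a=t^{-N}\sum_i\tilde\beta_ia_i,\qquad b=t^{-N}\sum_i\tilde\alpha_ib_i .$$
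By (5), these restrict to $e$ and $e^{-1}$. Also $ab\in t^{-n}O$. Since $\bar O$ has no $t$-torsion, (6) follows.

**Step 4: the last blow-up.** Blow up $\mathcal I+(t^{n+1})$ in $X_1$. This is an admissible blow-up, and it is covered by two open sets.

On the first, $t^{n+1}$ generates the exceptional ideal. There (6) shows that $ab$ is a unit at every point with $t=0$, so $a$ trivializes $L$. At points with $t\neq0$, local triviality is automatic. Thus $G_0$ dies on this open set.

On the second, $\mathcal I$ generates the exceptional ideal. Its locus $t\ne0$ lies over $U_0$. Pulling back $Y_0$ shows that $G_0$ is tame on it.

Tameness is Zariski local, so the induction is complete. ∎

## 6. From local to global extensions

**Proposition 6.1.** *Let $X$ be saturated. There is an admissible blow-up $X'\to X$ with the following property. If $T\to X$ is regular, and $L\in\operatorname{Pic}(T^\circ)$ is trivial étale locally on $T$, then $L$ extends to $X'_T$.*

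*Proof.* We work on $X_{\text{ét}}$. Write $\mathcal D=\mathcal D_X$ and $\mathcal W=\mathcal W_X$. Put
$$Q=\mathcal W/\mathcal D,\qquad \mathcal E=\varinjlim_{\pi:X'\to X}\pi_*\mathcal D_{X'},\qquad M=(\mathcal W\oplus\mathcal E)/\mathcal D .$$
The colimit runs over admissible blow-ups, and $\mathcal D$ is embedded diagonally. There is an exact sequence
$$0\to\mathcal E\to M\to Q\to0.$$
Sections $Q\to M$ as sheaves of *sets* correspond to $\mathcal D$-equivariant maps $\mathcal W\to\mathcal E$. We will find one that comes from a single blow-up.

**Step 1: two surjectivity statements.** Let $E$ be affine and étale over $X$. Consider a coherent fractional ideal on $X'_E$ that is trivial on $E^\circ$. It becomes invertible after a further admissible blow-up of $X'$. Indeed, flatten it over $X'$ using (F); flatness over the base implies flatness over the étale scheme. This has two consequences.

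(i) *$M(E)\to Q(E)$ is surjective.* For a local section $w$ of $\mathcal W$, consider the coherent fractional ideal
$$\{a\in j_*\mathcal O:\operatorname{div}(a)+w\ge0\text{ on the normalization}\}.$$
On a blow-up it generates $\mathcal O(\rho(w))$ for a Cartier divisor $\rho(w)$. This defines an equivariant map $\rho:\mathcal W\to\mathcal E$, hence a section of $M\to Q$.

(ii) *$\mathcal E(E)\to\mathcal E(E_1)$ is surjective for every open $E_1\subset E$.* Extend the fractional ideal of a given divisor to a coherent fractional ideal trivial on $E^\circ$. Then make the extension invertible.

**Step 2: a section with image in a constructible subsheaf.** Such a section exists over $X^\circ$, where all the sheaves vanish. Let $X_1\supset X^\circ$ be a maximal open set over which there is one, say
$$s_1:Q|_{X_1}\to M_1\subset M|_{X_1},$$
with $M_1$ constructible.

Suppose $X_1\ne X$. Let $z$ be a generic point of the reduced complement $Z$. We will extend $s_1$ over a neighbourhood of $z$. For this we may discard closed subsets of $Z$ not containing $z$. So assume that $Z$ is normal and irreducible.

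Write $v:X_1\to X$ and $i:Z\to X$ for the inclusions, and put
$$H=i^*(Q\times_{v_*v^*Q}v_*M_1),\qquad N=i^*(M\times_{v_*v^*M}v_*M_1).$$
The sheaf $H$ is constructible by Lemma 2.1. For every finite separable $k/\kappa(z)$, the map $N(k)\to H(k)$ is surjective. To see this, represent a section on an affine étale neighbourhood, lift its first component by (i), and correct the lift over $X_1$ by (ii).

The Galois group of $\kappa(z)$ acts on the finitely generated group $H_{\bar z}$ through a finite quotient. So only finitely many stabilizers $\Pi$ occur, and each $H_{\bar z}^{\Pi}$ is finitely generated. Hence there is a constructible $N_0\subset N$ such that
$$(N_0)_{\bar z}^{\Pi}\to H_{\bar z}^{\Pi}$$
is surjective for all these $\Pi$.

Choosing a lift on each orbit gives an equivariant set-theoretic section $H_{\bar z}\to(N_0)_{\bar z}$. Shrink $Z$ so that both sheaves are locally constant. The section then extends to a section $H\to N_0$.

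Compose it with the map $i^*Q\to H$ defined by $s_1$. The resulting map $i^*Q\to N_0$ is compatible with $s_1$. The two therefore glue along the open–closed decomposition to a section $Q\to M$. Its image lies in the constructible subsheaf with restrictions $M_1$ and $N_0$. This contradicts maximality, so $X_1=X$.

**Step 3: extending line bundles.** Constructible sheaves are finitely presented. So the section from Step 2 comes from one blow-up $\pi:X'\to X$. It gives a $\mathcal D$-equivariant map
$$\sigma:\mathcal W\to\pi_*\mathcal D_{X'}.$$

Let $T\to X$ be regular. The sheaf $j_*\mathbf G_m/\mathbf G_m$ on $T$ is the pull-back of $\mathcal D$. For smooth $T$ this was shown in §2. The general case follows on stalks from Popescu's theorem.

Choose trivializations $e_\alpha$ of $L$ on an étale cover $(T_\alpha)$ of $T$. By (1), there are sections $w_\alpha$ of $\mathcal W|_T$ with
$$w_\alpha-w_\beta=\operatorname{div}(e_\alpha/e_\beta).$$
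The pull-back of $\sigma$ gives Cartier divisors $\Delta_\alpha=\sigma(w_\alpha)$ on $X'_{T_\alpha}$ with the same differences. The line bundles $\mathcal O(\Delta_\alpha)e_\alpha$ therefore glue to an extension of $L$. ∎

## 7. Proofs of the main results

### Theorem A: existence

Blow up $X\setminus U$. We may then assume that $X$ is reduced and $U=X^\circ$.

The sheaf $\mathcal P_X$ dies on $U$. By $(*)$ and Theorem 5.1, it is tame on a neighbourhood of $D$. So it dies on a saturated $X_1$ that is proper over $X$ and isomorphic to $X$ over $U$.

Let $T\to X$ be regular and $L\in\operatorname{Pic}(T^\circ)$. By Popescu's theorem, locally on $T$ the bundle $L$ comes from a smooth $X$-scheme. Hence $L$ is trivial étale locally on $(X_1)_T$.

Proposition 6.1, applied to $X_1$, gives a blow-up independent of $T$ and $L$ to which $L$ extends. By (F), it is dominated by a $U$-admissible blow-up of $X$. ∎

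### Theorem A: converse

We use Schanuel's classical line bundles. Suppose that $X'$ exists and $(*)$ fails. Then some $x\in D$ lies in the closure of the non-seminormal locus of $U$.

On a small affine neighbourhood $\operatorname{Spec}A$ of $x$, there is then a total fraction $b$ with $b^2,b^3\in A[1/t]$ and $b\notin\mathcal O_{X,x}[1/t]$. Some point of $U$ at which $b$ is not regular specializes to $x$. By properness, it specializes to a point $x'\in X'$ over $x$. Put $A'=\mathcal O_{X',x'}$, and let $\tilde A$ be its normalization. Then
$$b\notin A'[1/t],\qquad b\in\tilde A[1/t].$$

Fix $n\geq 0$ and put $\beta=t^{-n}b$. The fractional ideal
$$L=(1+\beta z,\ \beta^2)$$
of $A[1/t][z]$ is invertible, with inverse $(1-\beta z,\ \beta^2)$. Apply the hypothesis to $T=\operatorname{Spec}A[z]$. It shows that $L$ has a generator $u$ over $O[1/t]$, where $O=A'[z]_{(\mathfrak m_{x'},z)}$. Write $1+\beta z=ru$ with $r\in O[1/t]$.

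The ideal $L$ generates the unit ideal over $\tilde A[1/t][z]$. So $u$ is a unit of $(\tilde A\otimes_{A'}O)[1/t]$. At each height one prime of $\tilde A\otimes O$ containing $t$, a uniformizer can be chosen in $\tilde A$. Hence the logarithmic derivative $\partial_zu/u$ has no poles and lies in $\tilde A\otimes O$.

Differentiate $1+\beta z=ru$ at $z=0$. Since $u(0)\in A'[1/t]$ and $r(0)u(0)=1$, we get
$$t^{-n}b=(\partial_zr)(0)\,u(0)+(\partial_zu/u)(0)\in A'[1/t]+\tilde A .$$
So the class of $b$ in the finite $A'$-module $(A'[1/t]+\tilde A)/A'[1/t]$ is divisible by every power of $t$. By Krull's intersection theorem it is zero. This contradicts $b\notin A'[1/t]$. ∎

### Corollary B

An extension of ramification index one of an excellent DVR is regular [BLR, 3.6/2]. So for excellent $R$ the corollary follows directly from Theorem A.

In the other case, apply Theorem A to $X_{\widehat R}$. The ideal of the centre contains a power of the uniformizer, so the blow-up descends to a blow-up $X'$ of $X$. The map $\widehat R\to\widehat R_1$ is regular. Hence any $L\in\operatorname{Pic}(U_{R_1})$ extends to $X'_{\widehat R_1}$ after base change.

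Glue this extension to the generic fibre of $L$ by formal gluing [St, 05ES]. The result is invertible by faithful flatness. It restricts to $L$ on $U_{R_1}$, because formal gluing is an equivalence of categories. ∎

### Theorem C

We may assume that $X=\operatorname{Spec}A$ is integral. Let $\mathfrak p$ be the prime of $x$. Apply Theorem A to the regular locus of $X$, and normalize. We get a normal modification $Y\to X$ such that
$$\operatorname{Pic}(Y)\to\operatorname{Pic}(X_{\rm reg})=\operatorname{Cl}(X)$$
is surjective. Let $G\subset\operatorname{Pic}(Y)$ be the preimage of the classes that are Cartier at $x$.

The image of $G$ in $\operatorname{Pic}(Y_{A_{\mathfrak p}})\subset\operatorname{Cl}(Y_{A_{\mathfrak p}})$ lies in the subgroup generated by the finitely many exceptional prime divisors. Combining this with Lemma 4.1, we find a subgroup $G_0\subset G$ with finitely generated quotient whose elements are numerically trivial and trivial over $A_{\mathfrak p}$.

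Apply Proposition 4.4 with $\Sigma=A\setminus\mathfrak p$ to the strict local rings of $X$. It gives $g\notin\mathfrak p$ such that every element of $G_0$ is relatively trivial over $A[1/g]$. The corresponding Weil divisor classes are Cartier on $\operatorname{Spec}A[1/g]$.

Shrink this neighbourhood of $x$ so that lifts of finitely many generators of $G/G_0$ are also Cartier on it. This gives $V_x$. If $\mathcal O_{X,x}$ is factorial, every Weil divisor is Cartier on $V_x$. If it is $\mathbf Q$-factorial, every Weil divisor has a multiple that is Cartier on $V_x$. ∎

### Corollary D

The normal locus of $X$ is open and contains $X_K$. Inside it, let $U$ be the union of the neighbourhoods $V_x$ of Theorem C, for $x\in X_K$. The closure of any Cartier divisor on $X_K$ is Cartier on $U$. So $\operatorname{Pic}(U)\to\operatorname{Pic}(X_K)$ is surjective. Now apply Theorem A to $U\subset X$. ∎
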